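# Non-Markov transition probabilities under right-censoring: the exact condition for the functional central limit theorem, and a universally efficient estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobler and Titman proved a functional central limit theorem for Titman's estimator of non-Markov transition probabilities, for a fixed landmark time and under four hazard conditions. We replace these conditions by one that is necessary and sufficient, and we prove the limit theorem and its bootstrap version jointly in both time arguments. In terms of the number $N$ of transitions, it suffices that $\int_0^\infty \Pr(\log(1+N)>x^2)^{1/2}dx<\infty$. For every law of $N$ violating this condition, no estimator is uniformly root-$n$ consistent. We then construct an explicit reweighting of the completely observed paths that is semiparametrically efficient at every path law, uniformly over every bounded Donsker class. It needs no regression model, smoothness assumption or sample splitting.

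## 1. Introduction

Let $X$ be a finite-state process, not assumed Markov, observed under independent right-censoring. For sets of states $I,J$ we wish to estimate
$$p(s,t)=\Pr\{X(t)\in J\mid X(s)\in I\}.$$
The standard estimators are that of Titman [21] and the landmark Aalen–Johansen estimator of Putter and Spitoni [16].

**Known limit theorems.** Dobler and Titman [4, Theorems 1 and 2] proved weak convergence of Titman's estimator in $t$, for fixed $s$, and consistency of the bootstrap. They assume that four one- and two-step hazards exist, are bounded, and are approached uniformly.

For Aalen–Johansen-type estimators, Glidden [7] assumes a bounded number of transitions. Bladt and Furrer [2] relax this to polynomial moment conditions. Mao [13] obtains asymptotic linearity at a fixed time when the cumulative transition rates are finite. All these hypotheses force the relevant number of transitions to have finite mean, and none of these results is uniform in the landmark time $s$.

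**Known efficiency results.** The efficient influence function comes from the theory of Robins and Rotnitzky [17]. It involves the regression of the outcome on the entire past. Estimators built on it are studied by Munch et al. [15] for the illness–death model and in [24] for general multi-state processes. Their efficiency is conditional on convergence assumptions for fitted nuisance functions. Mao [13] computes the efficiency loss of the Aalen–Johansen estimator and gives a model-free augmentation that recovers part of it.

**What is new.**

1. Theorem 1 gives a necessary and sufficient condition for the conclusion of the main theorem of [4]. It also extends that theorem, and its bootstrap version, to the whole surface $(s,t)\mapsto p(s,t)$.
2. Theorem 2 finds the exact threshold for the tail of the number of transitions. It is logarithmic, and it is a threshold for all estimators.
3. Theorem 3 and Corollary 4 give a model-free estimator that removes the whole efficiency loss. It satisfies the functional limit theorem under the same condition and admits resampling inference. It also remains consistent when censoring depends on the observed history (Proposition 5).

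As in [4], we work on an interval on which the probability of remaining under observation is positive. All claims are asymptotic.

**Credit for ideas.** The new estimator is a local version of Efron's redistribution to the right [5]. Malani [12] proposed redistributing according to disease markers. That estimated weights can produce efficiency is known from [17, 9], and matching with many neighbours is studied under smoothness conditions in [11]. Lemma 7 follows the pattern of Stone's universal consistency argument [19]. Central limit theorems for uncensored càdlàg processes go back to Hahn [8]. An integral condition of the same type as ours governs the multiplier central limit theorem [10].

## 2. Setting and results

### 2.1 The model

The process $X$ has càdlàg paths from $[0,\tau]$ to a finite set $S$, and law $P$. Its number $N$ of jumps is therefore finite. Put $\mathcal A_u=\sigma(X(v):v<u)$.

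The censoring time $C\in(0,\infty]$ has survival function $G(u)=\Pr(C>u)$. As in [4], at-risk indicators are right-continuous, so $X(u)$ is seen when $u<C$. Atoms and ties are allowed.

Follow-up may stop on entry into a set $S_0$ of absorbing states, possibly empty. Let $\zeta$ be the minimum of this entry time and $\tau$. The observation $O$ is the whole path if $C>\zeta$, and we then call the subject *complete*. Otherwise $O=(C,X|_{[0,C)})$.

Titman's estimator uses sets $A\subset J$ and $B\subset S\setminus J$, possibly empty, each of which is never left once entered, with $S_0\subset A\cup B$. Let $T\in[0,\tau]\cup\{\infty\}$ be the entry time into $A\cup B$.

Let $\mathcal L\subset[0,\tau]$ be a closed interval of landmark times, possibly a single point. Put
$$\Theta=\{\theta=(s,t):s\in\mathcal L,\ s\le t\le\tau\}.$$
Except in Proposition 5, we assume throughout:

**(A)** $C$ is independent of $X$, $G(\tau)>0$, and $\inf_{s\in\mathcal L}\Pr\{X(s)\in I,\ T>\tau\}>0$.

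For $\mathcal L=\{s\}$ these are the standing assumptions of [4].

We observe $n$ independent copies of $O$. Write $\mathbb P$ for the law of $(X,C)$, $\mathbb P_n$ for the empirical measure of the $(X_i,C_i)$, and $\mathbb G_n=\sqrt n(\mathbb P_n-\mathbb P)$. Weak convergence is in $\ell^\infty$, in the sense of [23]. A resampled process is called *consistent* if its conditional law given the data converges in probability, in the bounded Lipschitz metric, to the limit law of the original process.

Define
$$f_\theta=1\{X(s)\in I,X(t)\in J\},\qquad \mathcal H=\{f_\theta:\theta\in\Theta\},\qquad \mathcal I=\{1\{X(s)\in I\}:s\in\mathcal L\},$$
$$\pi_s=\Pr\{X(s)\in I\},\qquad \psi_\theta=\frac{f_\theta-p(\theta)1\{X(s)\in I\}}{\pi_s},$$
and
$$a(u)=1/G(u),\qquad Z(u)=a(u)1\{C>u\}.$$
Integrals in $u$ are over $(0,\tau]$ unless stated otherwise.

The process $Z$ is a martingale, independent of $X$, with $Z(0)=1$ and $\mathrm E Z(u)Z(u')=a(u\wedge u')$. Hence, for bounded measurable $H_u(X)$ and $H'_u(X)$,
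$$\mathrm E\Big[\int H\,dZ\,\Big|\,X\Big]=0,\qquad \mathrm E\Big[\int H\,dZ\int H'dZ\,\Big|\,X\Big]=\int HH'\,da.\tag{1}$$

### 2.2 Titman's estimator

The landmark sample consists of the subjects for which $e_s=1\{X(s)\in I,C>s\}$ equals one. In this sample, let $\hat F_0$ be the Kaplan–Meier estimator of the survival function of $T$. Let $\hat F_1$ be the Aalen–Johansen estimator of the cumulative incidence of entry into $A$. Titman's estimator is
$$\hat p(s,t)=\hat F_1(t)+\hat F_0(t)\,\frac{\mathbb P_n[e_s1\{T\wedge C>t,\ X(t)\in J\}]}{\mathbb P_n[e_s1\{T\wedge C>t\}]}.$$

Put $r_\theta(u)=\Pr\{X(t)\in J\mid X(s)\in I,T\ge u\}$ and
$$\rho^\theta_u=\begin{cases}\psi_\theta,&u\le s,\\ \pi_s^{-1}1\{X(s)\in I,T\ge u\}\,[1\{X(t)\in J\}-r_\theta(u)],&s<u\le t,\\ 0,&u>t.\end{cases}$$
Let $\chi_\theta=\psi_\theta+\int\rho_u^\theta\,dZ(u)$.

**Theorem 1.** Suppose that $\mathcal I$ is $P$-Donsker. This is no restriction when $\mathcal L$ is a single point.

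(a) We have $\sup_{\theta\in\Theta}|\sqrt n\{\hat p(\theta)-p(\theta)\}-\mathbb G_n\chi_\theta|\to0$ in probability.

(b) The process $\sqrt n(\hat p-p)$ converges weakly in $\ell^\infty(\Theta)$ to a tight limit **if and only if** $\mathcal H$ is $P$-Donsker. The limit is centred Gaussian with covariance
$$\Gamma(\theta,\theta')=P\psi_\theta\psi_{\theta'}+\int P[\rho^\theta_u\rho_u^{\theta'}]\,da(u).\tag{2}$$

(c) In that case Efron's bootstrap process $\sqrt n(\hat p^*-\hat p)$ is consistent.

For fixed $s$, the limit theorem thus holds with censoring exactly when it holds without censoring. Part (a) also shows that the estimated length of stay $\int_s^\tau\hat p(s,t)\,dt$ is asymptotically normal under (A) alone.

**Theorem 2.** Consider the condition
$$\int_0^\infty\sqrt{\Pr\{\log(1+N)>x^2\}}\;dx<\infty.\tag{L}$$

(a) If (L) holds, then $\mathcal I$ and $\mathcal H$ are Donsker. For $\mathcal L=\{s\}$, it suffices that (L) holds for the number $N_J$ of jumps of $1\{X(\cdot)\in J\}$ in $(s,\tau]$.

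(b) Let $\nu$ be any law on $\{0,1,2,\dots\}$ violating (L). Take $S=\{0,1\}$, $I=\{0\}$, $J=\{1\}$, $A=B=\emptyset$ and $\mathcal L=\{0\}$. Let $\mathcal P_\nu$ be the set of path laws with $X(0)=0$, $N\sim\nu$ and absolutely continuous jump times. Then:

* There is $P\in\mathcal P_\nu$ for which $\sqrt n\|\hat p-p\|_\infty\to\infty$ in probability, for every censoring law satisfying (A).
* For every sequence of estimators $\check p_n$, even from uncensored data, and every $M<\infty$,
$$\sup_{P\in\mathcal P_\nu}\Pr\nolimits_P\{\sqrt n\|\check p_n-p\|_\infty>M\}\to1.$$

Condition (L) holds if $\mathrm E\{\log(1+N)\}^{1+\varepsilon}<\infty$ for some $\varepsilon>0$. If $\Pr(N>m)\asymp(\log m)^{-1}(\log\log m)^{-\beta}$, it holds exactly when $\beta>2$.

The first two hazard conditions of [4] imply that $1\{X(t)\in J\}$ and $1\{X(t')\in J\}$ differ with probability $O(|t-t'|)$. Fatou's lemma along refining partitions then gives $\mathrm EN_J<\infty$. So our results contain the weak convergence and bootstrap theorems of [4], and its two-step conditions are superfluous.

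### 2.3 An efficient estimator

Fix a dense sequence $q_1,q_2,\dots$ in $[0,\tau]$, for example the dyadic points from coarse to fine. The *word* of subject $j$ at time $u$ is the sequence $(X_j(q_l))_{l:q_l<u}$, listed by increasing $l$. Fix an order on $S$, and integers $k=k_n$ with
$$k/\log n\to\infty,\qquad k/n\to0.\tag{3}$$

Give every subject weight 1. Go through the incomplete subjects in increasing order of censoring time, breaking ties uniformly at random. When subject $i$, censored at time $u$, is reached, do the following.

1. Take the subjects $j$ that have not yet been removed and have $\zeta_j\ge u$. They include $i$. Sort them lexicographically by their words at time $u$, with equal words ordered by index, and close the list into a circle.
2. If the circle has more than $k$ members, multiply the weights of the $k$ subjects following $i$ by $1+1/k$.
3. Set the weight of $i$ to zero and remove $i$.

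This uses only observed data. The final weights $W_i$ are positive exactly for the complete subjects. Define
$$\tilde P_n=\frac{\sum_iW_i\delta_{X_i}}{\sum_iW_i},\qquad \tilde p(s,t)=\tilde P_n\{X(t)\in J\mid X(s)\in I\}.$$
All the estimates therefore come from one probability law on paths.

Write $Q_uf=\mathrm E[f(X)\mid\mathcal A_u]$. To fix a jointly measurable version, use a regular conditional law of $X$ given $(C,X|_{[0,C)})$, evaluated at $C=u$. This version is valid for $da$-almost every $u$. We take $Q_uf=f$ on $\{\zeta<u\}$, where the past determines the path. Put
$$\phi_f=f+\int(f-Q_uf)\,dZ(u).$$

A class of functions is *bounded* if it is uniformly bounded. It is *pointwise measurable* if each member is the pointwise limit of a sequence from a fixed countable subclass. By right-continuity, $\mathcal I$ and $\mathcal H$ are pointwise measurable.

**Theorem 3.** Let $\mathcal F$ be any bounded, pointwise measurable, $P$-Donsker class of functions of the path.

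(a) The class $\{\phi_f:f\in\mathcal F\}$ is Donsker, and
$$\sup_{f\in\mathcal F}\big|\sqrt n(\tilde P_n-P)f-\mathbb G_n\phi_f\big|\to0\quad\text{in probability.}$$

(b) The function $\phi_f-Pf$ is the efficient influence function for $Pf$ in the model with $P$ unrestricted, whether or not $G$ is known. Hence $\tilde P_n$ is regular and asymptotically efficient in $\ell^\infty(\mathcal F)$.

(c) Retain each subject independently with probability $1/2$, and let $\tilde P_n'$ be the estimator computed from the retained sample. Then $\sqrt n(\tilde P'_n-\tilde P_n)$ is consistent in $\ell^\infty(\mathcal F)$.

The influence function in (b) is that of [17], and half-sampling is due to McCarthy [14]. The main new assertion is (a).

**Corollary 4.** Suppose that $\mathcal I$ and $\mathcal H$ are Donsker, for instance that (L) holds. Then $\sqrt n(\tilde p-p)$ converges weakly in $\ell^\infty(\Theta)$ to a centred Gaussian process, $\tilde p$ is efficient, and half-sampling is consistent. The limit covariance $\tilde\Gamma$ satisfies
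$$\Gamma(\theta,\theta')-\tilde\Gamma(\theta,\theta')=\int P\big[(Q_u\rho_u^\theta)(Q_u\rho_u^{\theta'})\big]\,da(u),\tag{4}$$
which is a positive semidefinite kernel. Moreover,
$$G(t)\,\Gamma(\theta,\theta)\le\tilde\Gamma(\theta,\theta)\le\Gamma(\theta,\theta).$$
For every value of $G(t)$, the lower bound is attained in an example where Titman's estimator equals the landmark Aalen–Johansen estimator. The gain over both can therefore be arbitrarily large.

**Proposition 5.** Replace (A) by the following. Given $X$, the time $C$ has a bounded, jointly measurable hazard $\alpha(u,X)$ that is $\mathcal A_u$-measurable for each $u$. Also $\inf_{s\in\mathcal L}\pi_s>0$ and $\Pr(\zeta=\tau)>0$. Then $\sup_\Theta|\tilde p-p|\to0$ in probability.

## 3. Empirical process tools

Put $\mathcal F_\delta=\{f-f':f,f'\in\mathcal F,\ \mathbb P(f-f')^2<\delta^2\}$. We use the following standard facts, with outer expectations where needed.

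**(D1)** Sums and products of bounded Donsker classes are Donsker. For a fixed extended-real random variable $Y$, the functions $g(Y)$, with $g$ uniformly bounded in supremum and variation, form a Donsker class. See [23, §2.10 and Theorem 2.7.5].

**(D2)** A bounded Donsker class is totally bounded in $L^2$ and satisfies
$$\lim_{\delta\downarrow0}\limsup_n\mathrm E\|\mathbb G_n\|_{\mathcal F_\delta}=0.$$
The same limit holds with $\mathbb G_nf$ replaced by $n^{-1/2}\sum_ig_if(X_i)$, for independent standard normal $g_i$. Conversely, a bounded indexed class is Donsker if its empirical process is asymptotically equicontinuous for some totally bounded semimetric on the index set. See [23, Theorem 1.5.7, Corollary 2.3.12 and Lemma 2.9.1].

**(D3)** Over a bounded Donsker class, the bootstrap empirical process and the centred Rademacher multiplier process are consistent. They are also asymptotically equicontinuous unconditionally. See [23, Theorems 2.9.6 and 3.6.1].

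For a sub-$\sigma$-field $\mathcal B$ and a countable class, Jensen's inequality gives
$$\mathrm E\sup_f|\mathbb G_n\mathrm E(f\mid\mathcal B)|\le\mathrm E\sup_f|\mathbb G_nf|.\tag{5}$$
By bounded convergence, this extends to bounded pointwise measurable classes when the conditional expectations are given by a kernel. With (D2), it shows that conditional expectation preserves the Donsker property of such classes.

**Lemma 6.** Let $\xi$ be a $\{0,1\}$-valued càdlàg process on a compact interval, with $N_\xi$ jumps. The class $\{\xi(t)\}$ has finite $L^2$ bracketing numbers. It is Donsker if $N_\xi$ satisfies (L).

*Proof.* For $0<\varepsilon<1$, let $m(\varepsilon)$ be the least integer $m\ge0$ with $\Pr(N_\xi>m)\le\varepsilon^2$. The measure
$$\mu(D)=\mathrm E\big[1\{N_\xi\le m(\varepsilon)\}\,\#\{\text{jumps of }\xi\text{ in }D\}\big]$$
has mass at most $m(\varepsilon)$. Its quantiles give a partition $t_0<\dots<t_d$ of the interval with $d\le1+m(\varepsilon)/\varepsilon^2$ and $\mu((t_{l-1},t_l))\le\varepsilon^2$ for all $l$.

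For $t\in[t_{l-1},t_l)$, bracket $\xi(t)$ by the infimum and supremum of $\xi$ on this interval. They differ only if $\xi$ jumps in $(t_{l-1},t_l)$, which has probability at most $2\varepsilon^2$. With one more bracket for $t_d$, we have at most $2+m(\varepsilon)/\varepsilon^2$ brackets of size $\sqrt2\,\varepsilon$.

The logarithm of this number is at most $\log(1+m(\varepsilon))+\log(2/\varepsilon^2)$. For $y\ge0$, we have $m(\varepsilon)>y$ exactly when $\Pr(N_\xi>y)>\varepsilon^2$. Therefore
$$\int_0^1\sqrt{\log(1+m(\varepsilon))}\,d\varepsilon=\int_0^\infty\sqrt{\Pr\{\log(1+N_\xi)>x^2\}}\,dx.$$
Under (L) the bracketing entropy integral is finite, so the class is Donsker [23, Theorem 2.5.6]. ∎

## 4. Proof of Theorem 1

**Step 1: an exact identity.** We use the inverse-probability-weighted form of the Kaplan–Meier estimator (cf. [18]). In this step, $\#$ counts members of the landmark sample, whose size is $n_s$. Let
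$$\hat G_s(t)=\prod_{u\le t}\Big(1-\frac{\#\{C=u\le T\}}{\#\{T\wedge C\ge u\}}\Big).$$
The factors of $\hat G_s$ and $\hat F_0$ at $u$ are, respectively,
$$\frac{\#\{T\ge u,C>u\}}{\#\{T\wedge C\ge u\}}\qquad\text{and}\qquad\frac{\#\{T\wedge C>u\}}{\#\{T\ge u,C>u\}}.$$
By (A) and (D1), all these counts are positive for all $s\in\mathcal L$ and $u\le\tau$, with probability tending to one. Telescoping gives
$$\#\{T\wedge C>u\}=n_s\hat F_0(u)\hat G_s(u),\qquad \#\{T\ge u,C>u\}=n_s\hat F_0(u-)\hat G_s(u).$$

Put $\hat\gamma_s=1/\hat G_s$ and $Z^\gamma(u)=1\{C>u\}\gamma(u)$. The last display and its left limits yield
$$(\mathbb P_ne_s)\,\hat p(\theta)=\mathbb P_n\big[e_s1\{X(t)\in J\}Z^{\hat\gamma_s}(T\wedge t)\big],\tag{6}$$
$$\mathbb P_n\big[e_s1\{T\ge u\}\Delta Z^{\hat\gamma_s}(u)\big]=0\qquad(u>s).\tag{7}$$

Call $\gamma:[0,\tau]\to[1,2/G(\tau)]$ *admissible for $s$* if it is nondecreasing, right-continuous and equal to 1 on $[0,s]$. Define
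$$\begin{aligned}\Phi_{\theta,\gamma}&=e_s\Big[1\{X(t)\in J\}Z^\gamma(T\wedge t)-p(\theta)-\int_{(s,T\wedge t]}r_\theta\,dZ^\gamma\Big]\\&=e_s\Big[1\{X(t)\in J\}-p(\theta)+\int_{(s,t]}1\{T\ge u\}\big(1\{X(t)\in J\}-r_\theta(u)\big)dZ^\gamma(u)\Big].\end{aligned}$$
The first form, with (6) and (7), gives
$$(\mathbb P_ne_s)\{\hat p(\theta)-p(\theta)\}=\mathbb P_n\Phi_{\theta,\hat\gamma_s}.\tag{8}$$
Conditioning on $C$ in the second form shows that $\mathbb P\Phi_{\theta,\gamma}=0$ for every admissible $\gamma$.

Let $\gamma_s(u)=G(s)/G(u\vee s)$. Since $\mathbb Pe_s=\pi_sG(s)$ and $Z(s)=1+\int_{(0,s]}dZ$, the second form also gives
$$\Phi_{\theta,\gamma_s}=(\mathbb Pe_s)\,\chi_\theta.\tag{9}$$

**Step 2: the censoring estimator.** Put
$$\hat y_s(u)=\mathbb P_n[e_s1\{T\wedge C\ge u\}],\qquad \hat c_s(u)=\mathbb P_n[e_s1\{C\le u\wedge T\}],$$
and let $y_s,c_s$ be their means. By (D1), both estimation errors are $O_P(n^{-1/2})$ uniformly in $(s,u)$. By (A), $y_s(u)$ is bounded away from zero. Write
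$$\int_{(s,t]}\frac{d\hat c_s}{\hat y_s}-\int_{(s,t]}\frac{dc_s}{y_s}=\int_{(s,t]}\frac{d(\hat c_s-c_s)}{\hat y_s}+\int_{(s,t]}\Big(\frac1{\hat y_s}-\frac1{y_s}\Big)dc_s.$$
Since $1/\hat y_s$ is monotone, integration by parts shows that this is uniformly $O_P(n^{-1/2})$.

The two cumulative hazards on the left have survival functions $\hat G_s(t)$ and $G(t)/G(s)$. Product integration is Lipschitz in the supremum norm on sets of bounded variation, by the Duhamel equation and integration by parts [6]. Hence
$$\sup_{s\in\mathcal L}\|\hat\gamma_s-\gamma_s\|_\infty=O_P(n^{-1/2}).\tag{10}$$
In particular, all $\hat\gamma_s$ are admissible with probability tending to one.

**Step 3: isolating the irregular term.** Put $b_\theta=1\{T\wedge C>t\}f_\theta$ and $m_{\theta,\gamma}(x)=\int_{(s,x\wedge t]}r_\theta\,d\gamma$. Then
$$\Phi_{\theta,\gamma}=\gamma(t)b_\theta+\Phi^0_{\theta,\gamma},\tag{11}$$
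where
$$\begin{aligned}\Phi^0_{\theta,\gamma}=e_s\Big[-p(\theta)&+1\{T<C\}\big(1\{T\le t,X(T)\in A\}\gamma(T)-m_{\theta,\gamma}(T)\big)\\&+1\{C\le T\}\big(1\{C\le t\}r_\theta(C)\gamma(C-)-m_{\theta,\gamma}(C-)\big)\Big].\end{aligned}$$

Each $r_\theta$ is a ratio of bounded monotone functions whose denominator is uniformly bounded below. So the $r_\theta$ have uniformly bounded variation. By (D1), the functions $\Phi^0_{\theta,\gamma}$, with $\gamma$ admissible for $s$, form a bounded Donsker class. Integration by parts in $m_{\theta,\gamma}$ gives
$$\|\Phi^0_{\theta,\gamma}-\Phi^0_{\theta,\gamma'}\|_\infty\le c\,\|\gamma-\gamma'\|_\infty,$$
with $c$ independent of $\theta$.

The class $\{b_\theta\}$ is Glivenko–Cantelli. Indeed, it is contained in a product of three indicator classes, each with finite bracketing numbers by Lemma 6.

Since $\mathbb P\Phi_{\theta,\gamma}=0$ for all admissible $\gamma$,
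$$\sqrt n\,\mathbb P_n\Phi_{\theta,\hat\gamma_s}-\mathbb G_n\Phi_{\theta,\gamma_s}=\mathbb G_n(\Phi^0_{\theta,\hat\gamma_s}-\Phi^0_{\theta,\gamma_s})+\sqrt n(\hat\gamma_s-\gamma_s)(t)\,(\mathbb P_n-\mathbb P)b_\theta.$$
The first term on the right is uniformly $o_P(1)$, by (10) and asymptotic equicontinuity. The second is uniformly $O_P(1)o_P(1)$.

Now divide by $\mathbb P_ne_s$ in (8). Replacing this divisor by $\mathbb Pe_s$ costs another $O_P(1)o_P(1)$, because $\mathbb G_ne_s=O_P(1)$ and $\mathbb P_n\Phi_{\theta,\gamma_s}=o_P(1)$ uniformly. With (9), this proves (a).

**Step 4: the equivalence.** By (a), weak convergence to a tight limit is equivalent to $\{\chi_\theta\}$ being Donsker. By (9), (11) and (D1), this is equivalent to $\{b_\theta\}$ being Donsker.

If $\mathcal H$ is Donsker, so is $\{b_\theta\}$, by (D1). Conversely, suppose that $\{b_\theta\}$ is Donsker. By (5), so is the class of functions $\mathrm E[b_\theta\mid X]=G(t)1\{T>t\}f_\theta$. Then $\mathcal H$ is Donsker by (D1), since
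$$f_\theta=a(t)\,\mathrm E[b_\theta\mid X]+1\{X(s)\in I\}1\{T\le t,X(T)\in A\}.$$
Formula (2) follows from (1). This proves (b).

**Step 5: the bootstrap.** Identity (8) allows ties, so it holds for the bootstrap empirical measure $\mathbb P_n^*$. All classes used above are now Donsker. By (D3), Steps 2 and 3 apply with $\sqrt n(\mathbb P_n^*-\mathbb P)$ in place of $\mathbb G_n$. Subtracting (a) gives, uniformly on $\Theta$,
$$\sqrt n(\hat p^*-\hat p)=\sqrt n(\mathbb P_n^*-\mathbb P_n)\chi+o_P(1).$$
By Markov's inequality, an unconditional $o_P(1)$ term is also conditionally negligible in probability. So (D3) proves (c). ∎

## 5. Proof of Theorem 2

Part (a) follows from Lemma 6 and (D1). We prove (b), rescaling time so that $\tau=2$.

**A divergent series.** Say that $N$ has *level* $\ell\ge1$ if $2^{2^\ell}\le N<2^{2^{\ell+1}}$, and let $\omega_\ell$ be the $\nu$-probability of this event. Split the integral in (L) at the points $x_\ell=\{\log(1+2^{2^\ell})\}^{1/2}$. For absolute constants $c,c'$, it is at most
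$$x_1+c\sum_{\ell\ge1}2^{\ell/2}\sum_{j\ge\ell}\sqrt{\omega_j}\le x_1+c'\sum_{j\ge1}\sqrt{2^j\omega_j}.$$
Since (L) fails,
$$\sum_{\ell\ge1}\sqrt{2^\ell\omega_\ell}=\infty.\tag{12}$$

**The processes.** Let $\mathcal D_0=\{[1/3,2/3]\}$. Form $\mathcal D_\ell$ by choosing $2^{2^{\ell-1}}$ disjoint nondegenerate closed subintervals in each member of $\mathcal D_{\ell-1}$. Then $|\mathcal D_\ell|=2^{2^\ell-1}$.

Given parameters $\beta_D\in(-1/2,1/2)$, define a law $P_\beta$ as follows. Draw $N\sim\nu$ and set $X(0)=0$. If $N$ has level $\ell$, give $X$ independent Bernoulli$(1/2+\beta_D)$ values on the intervals $D\in\mathcal D_\ell$. Whenever the value has to change, place one jump uniformly in the gap preceding the interval. This uses at most $|\mathcal D_\ell|\le N$ jumps. Place the remaining jumps, which are all of them if $N<4$, independently and uniformly in $(1,2)$. Thus $P_\beta\in\mathcal P_\nu$.

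**A Gaussian lower bound.** Fix $d\ge1$. For $D\in\mathcal D_d$, choose $t_D\in D$, and let $D_\ell\in\mathcal D_\ell$ be the interval containing $D$, for $\ell\le d$. With independent standard normal variables indexed by the intervals, put
$$\Xi_D=\frac12\sum_{\ell=1}^d\sqrt{\omega_\ell}\;g_{D_\ell},\qquad D\in\mathcal D_d.$$

Descend the tree of intervals, always choosing the child with the largest $g$. The chosen values are independent. The value at level $\ell$ is a maximum of $2^{2^{\ell-1}}$ independent standard normals. It therefore has mean at least $c2^{\ell/2}$, for an absolute $c>0$, and variance at most 1.

At the chosen leaf, $\Xi_D$ has variance at most $1/4$, and by (12) its mean tends to infinity with $d$. Hence
$$\epsilon_d(M):=\Pr\Big\{\max_{D\in\mathcal D_d}|\Xi_D|\le M\Big\}\to0\qquad(d\to\infty).\tag{13}$$

**Titman's estimator.** Take $\beta=0$. By Theorem 1(a), the vector $(\sqrt n(\hat p-p)(0,t_D))_{D\in\mathcal D_d}$ is asymptotically centred normal, with covariance given by (2).

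In the positive semidefinite order, this covariance dominates that of $(X(t_D))_D$. The latter dominates the expected conditional covariance given $N$, which dominates the covariance of $\Xi$. Anderson's inequality gives
$$\limsup_n\Pr\{\sqrt n\|\hat p-p\|_\infty\le M\}\le\epsilon_d(M).$$
Let $d\to\infty$ and use (13).

**Arbitrary estimators.** Let $\beta_D$ vary for $D\in\mathcal D_\ell$ with $1\le\ell\le d$ and $\omega_\ell>0$, and set the other parameters to zero. This is a smooth finite-dimensional model. Its Fisher information at zero is diagonal, with entry $4\omega_\ell$ for each interval of level $\ell$. Also
$$p_\beta(0,t_D)=p_0(0,t_D)+\sum_{\ell=1}^d\omega_\ell\beta_{D_\ell}.$$
The information bound for this vector is therefore the covariance of $\Xi$.

The local asymptotic minimax theorem [22, Theorem 8.11] bounds the asymptotic maximal risk, for any bowl-shaped loss, from below by the expected loss of $\Xi$. For the loss $1\{\|x\|_\infty>M\}$ it gives
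$$\liminf_n\sup_{P\in\mathcal P_\nu}\Pr\nolimits_P\{\sqrt n\|\check p_n-p\|_\infty>M\}\ge1-\epsilon_d(M).$$
Again let $d\to\infty$. ∎

## 6. Proof of Theorem 3

On the circle, each subject has exactly $k$ followers and follows exactly $k$ subjects. Given all the paths, this makes the reweighting error a martingale with no bias term. That is why no smoothness is needed.

For a set $\mathcal R$ of more than $k$ subjects, arranged on the circle by their words at time $u$, put $K_{ij}=1/k$ if $j$ is one of the $k$ followers of $i$. All other entries are zero. Then $K$ is doubly stochastic on $\mathcal R$. If $|\mathcal R|\le k$, put $K=0$.

We identify a function $g$ of the path with the vector $(g(X_i))_i$, and write
$$\|z\|_{\mathcal R}^2=n^{-1}1\{|\mathcal R|>k\}\sum_{i\in\mathcal R}z_i^2.$$

**Lemma 7.** Fix $u\in(0,\tau]$ and a bounded $\mathcal A_u$-measurable $g$. For arbitrary random sets $\mathcal R\subset\{1,\dots,n\}$,
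$$\mathrm E\|Kg-g\|_{\mathcal R}^2\to0,\qquad\mathrm E\|K^\top g-g\|_{\mathcal R}^2\to0.$$

*Proof.* Let $g_m=\mathrm E[g\mid X(q_l):l\le m,\ q_l<u]$. By right-continuity, the $X(q_l)$ with $q_l<u$ generate $\mathcal A_u$. Martingale convergence gives $P(g-g_m)^2\to0$.

In the lexicographic order, the circle splits into at most $|S|^m$ arcs on each of which $g_m$ is constant. So $Kg_m$ differs from $g_m$ at no more than $k|S|^m$ positions. A doubly stochastic matrix is an $\ell^2$ contraction. Hence
$$\mathrm E\|Kg-g\|_{\mathcal R}^2\le8P(g-g_m)^2+8\|g\|_\infty^2|S|^mk/n.$$
Let $n\to\infty$ and then $m\to\infty$. The argument for $K^\top$ is the same. ∎

**Step 1: an exponential clock.** Let $\Lambda=-\log G$ and $\lambda=\Lambda(\tau)$. If $\lambda=0$, then $\tilde P_n$ is the empirical measure and (a) is trivial. Otherwise put $u_v=\inf\{u:\Lambda(u)\ge v\}$ for $0<v\le\lambda$. Then $u_v\le u$ exactly when $v\le\Lambda(u)$.

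Let $V_1,\dots,V_n$ be independent standard exponential variables, independent of the paths. We may take $C_i=u_{V_i}$ when $V_i\le\lambda$, and $C_i>\tau$ otherwise. Given the paths and the censoring times, the $V_i$ order tied censoring times uniformly at random. So we may process the subjects in the order of the $V_i$.

At clock time $v$, the circle consists of
$$\mathcal R(v)=\{j:V_j\wedge\Lambda(\zeta_j)\ge v\}.$$
Let $K(v)$ be its matrix for the words at time $u_v$. Put
$$Y_i(v)=1\{i\in\mathcal R(v)\},\qquad N_i^c(v)=1\{V_i\le v\wedge\Lambda(\zeta_i)\},\qquad dM_i=dN_i^c-Y_i\,dv.$$
Use the filtration that contains all paths at time zero and reveals each $V_i$ when it occurs. The $M_i$ are orthogonal martingales, and $K$ is predictable. Integrals in $v$ are over $(0,\lambda]$.

Let $w_j(v)$ be the current weight of $j$, and let $\bar P_n=n^{-1}\sum_iW_i\delta_{X_i}$. Define
$$H_i^f(v)=Y_i(v)\Big\{\sum_jK_{ij}(v)w_j(v-)f(X_j)-w_i(v-)f(X_i)\Big\}.$$
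By the definition of the algorithm,
$$n(\bar P_n-\mathbb P_n)f=\sum_i\int H_i^f\,dN_i^c.\tag{14}$$
Because the columns of $K$ sum to one on $\mathcal R(v)$,
$$\sum_iH_i^f(v)=0\qquad\text{whenever }|\mathcal R(v)|>k.\tag{15}$$

**Step 2: the weights.** Let $D_j(v)=k\sum_i\int_0^vK_{ij}\,dN_i^c$ count the increases of the weight of $j$. For $j\in\mathcal R(v)$ we have $w_j(v-)=(1+1/k)^{D_j(v-)}$. The counting process $D_j$ has intensity $kY_j1\{|\mathcal R|>k\}\le k$.

Put $\varepsilon_n=(\log n/k)^{1/4}$. Apply Bernstein's inequality for counting process martingales, and a union bound. The probability that some $D_j$ ever deviates from its compensator by more than $k\varepsilon_n$ is at most
$$2n\exp\Big\{-\frac{k\varepsilon_n^2}{2(\lambda+\varepsilon_n)}\Big\},$$
which tends to zero by (3). By (A), $|\mathcal R(\lambda)|$ is binomial with a fixed positive success probability. So it exceeds $k$ with probability tending to one.

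On these two events, $|D_j(v-)/k-v|\le\varepsilon_n$ for all $v$ and all $j\in\mathcal R(v)$. Hence there are constants $\delta_n\to0$, with $\delta_n\le1$, such that the predictable indicator
$$\iota(v)=1\Big\{|\mathcal R(v)|>k,\ \max_{j\in\mathcal R(v)}|w_j(v-)-e^v|\le\delta_n\Big\}$$
satisfies $\Pr\{\iota\equiv1\text{ on }(0,\lambda]\}\to1$. Define
$$\mathbb M_nf=n^{-1/2}\sum_i\int\iota H_i^f\,dM_i.$$
By (14) and (15), with probability tending to one,
$$\sqrt n(\bar P_n-P)f=\mathbb G_nf+\mathbb M_nf\qquad\text{for all }f.\tag{16}$$

**Step 3: equicontinuity.** Put $L=e^\lambda+1$ and $f_j=f(X_j)$. By Jensen's inequality,
$$\iota(H_i^f)^2\le2L^2\iota Y_i\Big(f_i^2+\sum_jK_{ij}f_j^2\Big).$$
Summing over $i$ gives
$$\sum_i\int\iota(H_i^f)^2dv\le4L^2\lambda\sum_jf_j^2.$$

At a jump of $D_j$ with $\iota=1$ we have $(1+1/k)^{D_j(v-)}\le L$, and so $D_j(v-)\le k\log_2L$. Thus $\int\iota\,dD_j\le1+k\log_2L$. It follows that
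$$\sum_i\int\iota(H_i^f)^2dN_i^c\le2L^2\sum_jf_j^2\Big(1+\frac1k\int\iota\,dD_j\Big)\le2L^2(2+\log_2L)\sum_jf_j^2.$$

Both quadratic variations of $\mathbb M_nf$ are therefore bounded by a constant times $\mathbb P_nf^2$. As in [1, 3], this yields a sub-Gaussian bound. Put $h_i=n^{-1/2}\iota H_i^f$ and $z_i=h_i-h_i^2/2$. The variable
$$\exp\Big\{\sum_i\int z_i\,dN_i^c-\sum_i\int(e^{z_i}-1)Y_i\,dv\Big\}$$
is the terminal value of a nonnegative local martingale starting at 1. Its conditional mean given the paths is thus at most 1.

For all real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. For $x\ge0$ this follows from $\log(1+x)\ge x-x^2/2$, and for $x<0$ from $e^x\le1+x+x^2/2$. So the variable above is at least
$$\exp\Big\{\mathbb M_nf-\frac12\sum_i\int h_i^2\,(dN_i^c+Y_i\,dv)\Big\}.$$
Consequently there is $\kappa$, depending only on $\lambda$, such that for every bounded $f$,
$$\mathrm E[\exp(\mathbb M_nf)\mid X_1,\dots,X_n]\le\exp(\kappa\,\mathbb P_nf^2).\tag{17}$$

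We now use Talagrand's comparison theorem [20]. Let $U$ be a centred process and $U'$ a centred Gaussian process, on the same countable set. Suppose that for all real $x$ and all indices $f,f'$,
$$\mathrm Ee^{x(U_f-U_{f'})}\le\exp\{\kappa x^2\,\mathrm E(U'_f-U'_{f'})^2\}.$$
Then $\mathrm E\sup U\le c\sqrt\kappa\,\mathrm E\sup U'$ for a universal constant $c$.

Since $\mathbb M_n$ is linear, (17) lets us apply this conditionally on the paths, with $U'_f=n^{-1/2}\sum_ig_if(X_i)$. The class $\mathcal F_\delta$ is symmetric and pointwise measurable. Taking expectations and using (D2), we obtain
$$\lim_{\delta\downarrow0}\limsup_n\mathrm E\|\mathbb M_n\|_{\mathcal F_\delta}=0.\tag{18}$$

**Step 4: a single function.** Fix a bounded $f$ and put
$$\mathbb M_n^0f=n^{-1/2}\sum_i\int e^v(Q_{u_v}f-f)(X_i)\,dM_i(v).$$
The process $Z_i^0(v)=e^v1\{V_i>v\}$ satisfies $dZ_i^0=-e^v\,dM_i$ for $v\le\Lambda(\zeta_i)$. For larger $v$ the integrand above vanishes. Also $Z_i(u)=Z_i^0(\Lambda(u))$, so the map $v\mapsto u_v$ carries $dZ_i^0$ to $dZ_i$. Therefore
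$$\mathbb M_n^0f=\mathbb G_n(\phi_f-f).\tag{19}$$

We claim that $\mathrm E(\mathbb M_nf-\mathbb M_n^0f)^2\to0$. By the martingale isometry, this expectation is at most a constant times
$$\int_0^\lambda\Big[\Pr\{\iota(v)=0\}+\delta_n^2+\mathrm E\|K(v)f-Q_{u_v}f\|^2_{\mathcal R(v)}\Big]dv.\tag{20}$$

The map $v\mapsto u_v$ carries Lebesgue measure to $d\Lambda$, which is equivalent to $da$. So $Q_{u_v}$ is a valid conditional law for almost every $v$. Fix such a $v$ and write $u=u_v$.

Condition on all $V_j$ and all histories $X_j|_{[0,u)}$. These determine $\mathcal R(v)$ and $K(v)$, because $\{\zeta\ge u\}\in\mathcal A_u$. The residuals $(f-Q_uf)(X_j)$ are conditionally independent and centred. Hence
$$\mathrm E\|K(f-Q_uf)\|_{\mathcal R}^2\le\|f\|_\infty^2/k\to0.$$
By Lemma 7, also $\mathrm E\|KQ_uf-Q_uf\|_{\mathcal R}^2\to0$. Bounded convergence in (20) proves the claim.

**Step 5: the influence function.** Put
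$$h_f=f+\int(f-Q_uf)\,da=a(\tau)f-\int Q_uf\,da.$$
On $\{C>\zeta\}$ we have $\phi_f=h_f$. On $\{C\le\tau\}$, direct integration gives
$$\phi_f=Q_Cf+\int_{(0,C)}(Q_Cf-Q_uf)\,da(u).\tag{21}$$
So $\phi_f$ is a function of $O$.

By the tower property, the right side of (21) at $C=c$ equals $\mathrm E[h_f\mid\mathcal A_c]$. Thus $\phi_f$ is the conditional expectation of $h_f$ given $C$ and the path before $C$. These data determine $O$, so
$$\phi_f=\mathrm E[h_f(X)\mid O].\tag{22}$$

Apply (5) to (22), and then to each $Q_u$. This gives
$$\mathrm E\sup_{f\in\mathcal F_\delta}|\mathbb G_n\phi_f|\le\mathrm E\sup_{f\in\mathcal F_\delta}|\mathbb G_nh_f|\le2a(\tau)\,\mathrm E\|\mathbb G_n\|_{\mathcal F_\delta}.\tag{23}$$
By (D2), $\{\phi_f\}$ is Donsker.

**Step 6: proof of (a).** The process $\mathbb M_n-\mathbb M_n^0$ tends to zero at each $f$, by Step 4. It is asymptotically equicontinuous, by (18), (19) and (23). Since $\mathcal F$ is totally bounded, it tends to zero uniformly in probability.

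With (16) and (19), this proves the expansion for $\bar P_n$. We may assume that $1\in\mathcal F$. As $\phi_1=1$, we get $\bar P_n1=1+o_P(n^{-1/2})$. So the expansion also holds for $\tilde P_n=\bar P_n/\bar P_n1$.

**Step 7: proof of (b).** Perturb the laws of $X$ and $C$ by densities $1+\varepsilon g$ and $1+\varepsilon b$, with $g$ and $b$ bounded and centred. The score of $O$ is $\mathrm E[g(X)+b(C)\mid O]$, and these scores are dense in the tangent space [22, §25.5]. The derivative of $Pf$ along this submodel is $P(fg)$.

We have $\mathrm E[\phi_f\mid X]=f$ by (1). We also have $\mathrm E[\phi_f\mid C]=Pf$, because $P(f-Q_uf)=0$. Therefore
$$\mathrm E\big[(\phi_f-Pf)\,\mathrm E\{g(X)+b(C)\mid O\}\big]=P(fg).$$
So $\phi_f-Pf$ is a gradient. By (22) it is itself the score for $g=h_f-Pf$ and $b=0$. It is therefore the efficient influence function, whether or not $G$ is known.

Asymptotic linearity with the efficient influence function, together with asymptotic tightness, gives regularity and efficiency [22, §§25.3 and 25.7].

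**Step 8: proof of (c).** Let $\xi_i\in\{0,1\}$ be the retention indicators and $n'=\sum_i\xi_i$. Given the $\xi_i$, the retained subjects form an i.i.d. sample, and $n'/n\to1/2$ almost surely. Apply (a) to that sample. Uniformly in $f$,
$$(\tilde P_n'-P)f=\frac1{n'}\sum_i\xi_i\{\phi_f(O_i)-Pf\}+o_P(n^{-1/2}),$$
and the sum is uniformly $O_P(n^{1/2})$. Subtracting the expansion for $\tilde P_n$ gives
$$\sqrt n(\tilde P_n'-\tilde P_n)f=n^{-1/2}\sum_i(2\xi_i-1)\{\phi_f(O_i)-Pf\}+o_P(1).$$
The $2\xi_i-1$ are Rademacher variables independent of the data, so (D3) applies. ∎

## 7. Proofs of Corollary 4 and Proposition 5

**Proof of Corollary 4.** We have the identity
$$\tilde p(\theta)-p(\theta)=\frac{\pi_s}{\tilde P_n\{X(s)\in I\}}\,(\tilde P_n-P)\psi_\theta.$$
Apply Theorem 3 to $\mathcal I\cup\mathcal H$. By linearity, $\sqrt n(\tilde p-p)(\theta)=\mathbb G_n\phi_{\psi_\theta}+o_P(1)$ uniformly in $\theta$. The derivative of $p(\theta)$ along the submodels of Step 7 is $P(\psi_\theta g)$. So weak convergence, efficiency and half-sampling follow as in Steps 6–8. By (1),
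$$\tilde\Gamma(\theta,\theta')=P\psi_\theta\psi_{\theta'}+\int P[(\psi_\theta-Q_u\psi_\theta)(\psi_{\theta'}-Q_u\psi_{\theta'})]\,da(u).$$

The difference $\psi_\theta-\rho_u^\theta$ is $\mathcal A_u$-measurable, as the following cases show.

* For $u\le s$, it is zero.
* For $s<u\le T\wedge t$, it equals $1\{X(s)\in I\}\{r_\theta(u)-p(\theta)\}/\pi_s$.
* Otherwise it equals $\psi_\theta$, which the past then determines.

Hence $\rho_u^\theta=(\psi_\theta-Q_u\psi_\theta)+Q_u\rho_u^\theta$. The first summand is orthogonal to every $\mathcal A_u$-measurable function. Substituting in (2) gives (4).

Next, $P(\rho_u^\theta)^2\le P\psi_\theta^2$ for $u\le t$, and $\rho_u^\theta=0$ for $u>t$. Thus
$$\Gamma(\theta,\theta)\le a(t)P\psi_\theta^2\le a(t)\tilde\Gamma(\theta,\theta).$$

For sharpness, take $\tau=6$ and a fair coin $\xi\in\{0,1\}$. Let $X=\xi$ on $[1,2)\cup[5,6]$ and $X=0$ elsewhere. Let $C=\infty$ with probability $g$, and let $C$ be uniform on $(2,3)$ otherwise. Take $I=\{0\}$, $J=\{1\}$ and $\theta=(4,6)$.

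On $(2,3)$ we have $\rho_u^\theta=\psi_\theta=Q_u\psi_\theta=\xi-1/2$. So $\Gamma(\theta,\theta)=1/(4g)$ and $\tilde\Gamma(\theta,\theta)=1/4$, where $g=G(6)$. There is no censoring after time 4, so both standard estimators equal the proportion in state 1 at time 6 among the uncensored subjects. ∎

**Proof of Proposition 5.** Work in real time, with $\mathcal R(u)=\{j:C_j\wedge\zeta_j\ge u\}$. Write $\alpha(u)$ for the vector $(\alpha(u,X_i))_i$. As before, $\Pr\{|\mathcal R(\tau)|>k\}\to1$.

Given the paths, $D_j$ now has intensity $k(K^\top\alpha)_j\le k\|\alpha\|_\infty$. The Bernstein bound of Step 2 of Section 6 gives, uniformly over complete subjects,
$$W_j=\exp\Big\{\int_0^{\zeta_j}(K^\top\alpha)_j(u)\,du\Big\}+o_P(1).$$
Put $W_j^0=1\{C_j>\zeta_j\}\exp\{\int_0^{\zeta_j}\alpha(u,X_j)\,du\}$. Then
$$\frac1n\sum_j|W_j-W_j^0|\le e^{\tau\|\alpha\|_\infty}\int_0^\tau\|K^\top\alpha-\alpha\|_{\mathcal R(u)}\,du+o_P(1).$$
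Lemma 7 does not require independent censoring. With bounded convergence, it shows that the right side is $o_P(1)$.

Finally, $W^0$ is bounded and nonnegative, and $\mathrm E[W^0\mid X]=1$. By Lemma 6, the class $\{W^0f:f\in\mathcal I\cup\mathcal H\}$ has finite bracketing numbers, so it is Glivenko–Cantelli. Thus $\bar P_nf\to Pf$ in probability, uniformly on $\mathcal I\cup\mathcal H$. Taking ratios finishes the proof. ∎
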